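\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\prob}[1]{{\sf Pr}\left(#1\right)}

\title{Integer Feasibility of Random Polytopes via Arbitrary Vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chandrasekaran and Vempala showed that a polytope in $\R^n$ cut out by $m$ random hyperplanes tangent to a ball becomes integer feasible when the radius of the ball is of order $\sqrt{\log(m/n)}$, for $m=2^{O(\sqrt n)}$. We give a short proof of their theorem, with a smaller feasibility radius and a deterministic algorithm.

The proof rests on one observation: for a random matrix, \emph{every} vertex of the natural linear program is a partial coloring. A union bound shows that no point of the cube makes many constraints tight, so a vertex must have many integer coordinates. No random walk, potential function or theorem of discrepancy theory is needed. Infeasibility follows from a second union bound, taken over the possible vertices of the random polytope.
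\end{abstract}

\section{Introduction}
Deciding whether a polytope contains an integer point is NP-hard \cite{Karp}. A large inscribed ball is a sufficient condition, but in the worst case its radius must be about $\sqrt n/2$. Chandrasekaran and Vempala \cite{CV} proved that a far smaller ball suffices when the facets have random directions, and that an integer point can then be found efficiently. Their proof runs the Lovett--Meka random walk \cite{LM} in phases, bounds the lengths of Gaussian subvectors in two regimes, and ends with randomized rounding. This paper replaces those steps with elementary linear algebra and a single union bound.

\medskip
\noindent{\bf Model for random IPs.}
Let the rows $A_1,\dots,A_m\in\R^n$ be independent standard Gaussian vectors. For a center $x_0\in\R^n$ and a radius $R>0$, the polytope of \cite{CV} is
\[
P(n,m,x_0,R)=\{x\in\R^n:\ a_i\cdot(x-x_0)\le R\ \ \forall i\in[m]\},\qquad a_i=A_i/\norm{A_i}.
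\]
The $a_i$ are independent uniform unit vectors. Any other spherically symmetric distribution of nonzero rows gives the same model. Logarithms are natural, and running time counts operations on real numbers.

\medskip
\noindent{\bf Contributions.}
A partial coloring step moves a point slightly, as measured by the constraints, and makes half of its fractional coordinates integral. The known ways of finding such a step choose the new point with care, at random or by following a potential. We show that for random constraints no care is needed, because any vertex of the region of allowed moves will do. The resulting proof is self-contained apart from textbook facts.

\subsection{Results}
\begin{theorem}\label{thm:main}
Let $m\ge1000n$ and
\[
R_0=\sqrt{\frac16\log\frac mn},\qquad R_1=20\sqrt{\log\frac mn}.
\]
\begin{enumerate}
\item There is a deterministic polynomial-time algorithm with the following guarantee. With probability at least $1-2/m^3$ over the rows, for every $x_0\in\R^n$ and every $R\ge R_1$ it finds an integer point of $P(n,m,x_0,R)$.
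\item If $m\le e^{n/96}$, then with probability at least $1-10^{-n}$ the polytope $P(n,m,(\frac12,\dots,\frac12),R)$ contains no integer point for any $R\le R_0$.
\end{enumerate}
\end{theorem}

\noindent Remarks.
\begin{enumerate}
\item Theorem \ref{thm:main} implies Theorem 1 of \cite{CV} in full. There, for $1000n\le m\le 2^n$, part 1 is stated with a randomized algorithm, success probability $1-4/m^3-2me^{-n/96}$, and radius
\[
960\left(\sqrt{\log\frac mn}+\sqrt{\frac{\log m\,\log(mn)\log(m/\log m)}{n}}\right).
\]
Part 2 is stated with the same $R_0$ and probability $1-2^{-n}-2me^{-n/96}$. That quantity is negative when $m>e^{n/96}$, so our hypothesis on $m$ loses nothing.
\item Since $R_1$ has no second term, the two radii agree up to a constant factor throughout $1000n\le m\le e^{n/96}$.
\end{enumerate}

Part 1 comes from a rounding theorem. Call a random vector $a\in\R^n$ \emph{subgaussian} if
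\begin{equation}\label{eq:sg}
\E\, e^{a\cdot v}\le e^{\norm v^2/(2n)}\qquad\forall v\in\R^n.
\end{equation}
Examples are $N(0,I/n)$, a uniform unit vector (Lemma \ref{lem:sphere}), and the zero vector.

\begin{theorem}\label{thm:round}
Let $m\ge 1000n$, and let $a_1,\dots,a_m$ be independent and subgaussian. There is a deterministic polynomial-time algorithm that, with probability at least $1-2/m^3$ over the $a_i$, rounds every input $x_0\in\R^n$ to a point $x\in\mathbb Z^n$ with $x(j)\in\{\lfloor x_0(j)\rfloor,\lceil x_0(j)\rceil\}$ for all $j$ and
\[
|a_i\cdot(x-x_0)|\le 20\sqrt{\log\frac mn}\qquad\forall i\in[m].
\]
\end{theorem}

\subsection{The Discrepancy Connection}
The linear discrepancy of $A\in\R^{m\times n}$ is
\[
\text{lin-disc}(A)=\max_{x_0\in[0,1]^n}\ \min_{x\in\{0,1\}^n}\norm{A(x-x_0)}_\infty .
\]
As observed in \cite{CV}, a polytope with unit normals contains an integer point once it contains a ball whose radius is the linear discrepancy of its constraint matrix. We keep this connection and change the way the discrepancy is bounded.

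For a matrix with independent $N(0,\sigma^2)$ entries, Theorem \ref{thm:round} with $a_i=A_i/(\sigma\sqrt n)$ gives $\text{lin-disc}(A)\le20\sigma\sqrt{n\log(m/n)}$. If $2n\le m<1000n$, padding with zero rows gives the same bound with $64$ in place of $20$. So Theorem 2 of \cite{CV} follows as well.

\section{Preliminaries}
\subsection{Related Work}
Rounding in phases, each of which fixes a constant fraction of the coordinates, is the partial coloring method of Beck \cite{Beck} and Spencer \cite{Spencer}. Algorithmic versions use a random walk \cite{LM}, the projection of a Gaussian point \cite{Rothvoss}, a linear program with a random objective \cite{ES}, or a potential function \cite{BLV,PV}. Bansal, Laddha and Vempala \cite{BLV} treat subgaussian matrices explicitly, by a deterministic walk guided by a barrier. The recent resolution of the Koml\'os conjecture (see \cite{KL} for an elementary proof and \cite{AS} for algorithms) also bears on the problem. Applied directly to the matrix with rows $a_i$, whose columns have length about $\sqrt{m/n}$, it gives a radius $O(\sqrt{m/n})$.

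The closest algorithms to ours are those of Eldan and Singh \cite{ES} and their adaptations to the binary perceptron. Li, Schramm and Zhou \cite{LSZ} analyze one linear program with a random objective through Gordon's inequality, and finish with the Lovett--Meka walk. Zhang and Li \cite{ZL} determine the limiting behavior of that program when it is iterated. These papers obtain much finer information than we do, for a particular choice of vertex. Altschuler, Ascoli and Perkins \cite{AAP} locate a sharp threshold in a symmetric variant of the model, for a range of parameters with $m=\Theta(n)$.

Our ingredients are classical. The fact that a vertex with few tight constraints has few fractional coordinates underlies the Beck--Fiala theorem \cite{BF} and iterated rounding. The union bound over submatrices in Lemma \ref{lem:few} is a crude form of the usual proof of the restricted isometry property \cite{BDDW}. Pseudorandomness of a similar kind has been used to bound discrepancy \cite{Pot} and to repair solutions of linear programs \cite{AVZ}. The counting argument of Section \ref{sec:lower} is the polar form of one used for random convex hulls by Dyer, F\"uredi and McDiarmid \cite{DFM}. What we have not seen elsewhere is the combination of the first two ingredients, which makes the choice of vertex irrelevant (Lemma \ref{lem:vertex}).

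\subsection{Concentration Inequalities}
We use $\sum_{i\le d}\binom Ni\le(eN/d)^d$ for $1\le d\le N$, and three standard estimates.

\begin{lemma}\label{lem:sphere}
A uniform unit vector $a\in\R^n$ is subgaussian.
\end{lemma}
\begin{proof}
Write a standard Gaussian vector as $g=\norm g a$, with $\norm g$ independent of $a$. Odd moments of $a\cdot v$ and $g\cdot v$ vanish, and $\E(g\cdot v)^{2\ell}=\E\norm g^{2\ell}\,\E(a\cdot v)^{2\ell}\ge n^\ell\,\E(a\cdot v)^{2\ell}$. Comparing power series gives $\E e^{a\cdot v}\le\E e^{g\cdot v/\sqrt n}=e^{\norm v^2/(2n)}$.
\end{proof}

\begin{lemma}\label{lem:tail}
Let $a_1,\dots,a_k$ be independent and subgaussian, let $\norm v^2\le2k$, and let $t>0$. Then
\[
\prob{(a_1+\dots+a_k)\cdot v\ge kt}\le e^{-nt^2/4}.
\]
\end{lemma}
\begin{proof}
By Markov's inequality and (\ref{eq:sg}), the probability is at most $e^{-\lambda kt+\lambda^2k^2/n}$ for every $\lambda>0$. Take $\lambda=nt/(2k)$.
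\end{proof}

\begin{lemma}\label{lem:mills}
Let $\varphi$ be the standard normal density and $\Psi(u)=\int_u^\infty\varphi$. For $u\ge2$, $\Psi(u)\ge 4\varphi(u)/(5u)$.
\end{lemma}
\begin{proof}
We have $\frac54\Psi(u)\ge\int_u^\infty(1+t^{-2})\varphi(t)\,dt=\varphi(u)/u$.
\end{proof}

\section{Linear discrepancy of random matrices}
This section proves Theorem \ref{thm:round}, whose hypotheses are in force throughout. For $k\in[n]$ put
\[
t_k=5\sqrt{\frac kn\log\frac mk}.
\]

\noindent{\bf Strategy.}
Suppose that at most $2k$ coordinates are fractional. We let them move within their unit intervals, allow each $a_i\cdot x$ to change by at most $t_k$, and go to a vertex of the resulting polytope. We show that no allowed move makes $k$ of these $m$ constraints tight. The vertex then has fewer than $k$ fractional coordinates, and we halve $k$ and repeat.

\subsection{Bounding the number of tight constraints}
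\begin{lemma}\label{lem:few}
With probability at least $1-2/m^3$, the following holds.
\begin{enumerate}
\item[$(*)$] For every $k\in[n]$ and every $v\in[-1,1]^n$ with at most $2k$ nonzero coordinates, fewer than $k$ indices $i$ satisfy $|a_i\cdot v|\ge t_k$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $(*)$ fails for $k$ and $v$, then there are a set $I$ of $k$ indices and signs $\varepsilon_i$ such that
\begin{equation}\label{eq:bad}
\sum_{i\in I}\varepsilon_i\,a_i\cdot v\ge kt_k.
\end{equation}
The left side is linear in $v$, so we can push each nonzero coordinate of $v$ to $+1$ or $-1$ without decreasing it. Thus we may assume that $v$ is a sum of at most $2k$ of the $2n$ vectors $\pm e_j$, with $\norm v^2\le 2k$. The number of choices of $(I,\varepsilon,v)$ is then at most
\[
\left(\frac{2em}{k}\right)^k\left(\frac{en}{k}\right)^{2k}\le\left(\frac mk\right)^{3k}.
\]
For each choice, Lemma \ref{lem:tail} applied to the vectors $\varepsilon_ia_i$ shows that (\ref{eq:bad}) has probability at most $e^{-nt_k^2/4}\le(k/m)^{6k}$. Since $(k/m)^k\le(k/m)\,1000^{1-k}\le2^{1-k}/m$, the probability that $(*)$ fails is at most
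\[
\sum_{k=1}^n\left(\frac km\right)^{3k}\le\frac1{m^3}\sum_{k\ge1}8^{1-k}\le\frac2{m^3}.\qedhere
\]
\end{proof}

Property $(*)$ concerns the rows alone, and the rest of this section is deterministic. This is why one event serves all centers $x_0$ and all phases.

\subsection{Algorithmic Linear Discrepancy}
For $x\in\R^n$ and $k\in[n]$ define
\[
Q_k(x)=\bigl\{y\in\R^n:\ \lfloor x(j)\rfloor\le y(j)\le\lceil x(j)\rceil\ \ \forall j\in[n],\quad|a_i\cdot(y-x)|\le t_k\ \ \forall i\in[m]\bigr\}.
\]
This polytope is bounded and contains $x$, so it has a vertex. The integer coordinates of $x$ are constant on it.

\begin{lemma}\label{lem:vertex}
Assume $(*)$. If $x$ has at most $2k$ fractional coordinates, then every vertex $y$ of $Q_k(x)$ has fewer than $k$ fractional coordinates.
\end{lemma}
\begin{proof}
The vector $y-x$ lies in $[-1,1]^n$ and has at most $2k$ nonzero coordinates. By $(*)$, fewer than $k$ indices $i$ have $|a_i\cdot(y-x)|=t_k$. If $y$ had $k$ or more fractional coordinates, some nonzero $w$ supported on them would be orthogonal to all these $a_i$. Then $y\pm\delta w\in Q_k(x)$ for small $\delta>0$, and $y$ would not be a vertex.
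\end{proof}

\begin{center}
\fbox{\begin{minipage}{5.3in}
{\bf Algorithm Vertex-Round.} Input: $x_0\in\R^n$ and $a_1,\dots,a_m\in\R^n$.
\begin{enumerate}
\item Set $x=x_0$, and let $K$ be the largest power of two with $K\le n$.
\item For $k=K,K/2,\dots,2,1$, replace $x$ by any vertex of $Q_k(x)$.
\item Output $x$.
\end{enumerate}
\end{minipage}}
\end{center}

\begin{proof}[Proof of Theorem \ref{thm:round}]
Assume $(*)$, and run Vertex-Round on any $x_0$. At the start there are at most $n\le2K$ fractional coordinates. By Lemma \ref{lem:vertex} and induction, fewer than $k$ remain after phase $k$, so the output is integral. Each $x(j)$ stays between $\lfloor x_0(j)\rfloor$ and $\lceil x_0(j)\rceil$ throughout.

Phase $k$ changes each $a_i\cdot x$ by at most $t_k$. Since $m/k\ge2^8$, we have $\log(2m/k)\le\frac98\log(m/k)$, and hence $t_{k/2}\le\frac34t_k$. Also $t_K\le t_n$, because $k\log(m/k)$ is increasing for $k\le m/e$. Therefore
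\[
|a_i\cdot(x-x_0)|\le t_K+t_{K/2}+\dots+t_1\le4t_n=20\sqrt{\log\frac mn}.
\]

To find a vertex of $Q_k(x)$, start at $x$ and move in a direction orthogonal to the normals of all tight constraints, until another constraint becomes tight. Each move raises the rank of the tight constraints, so at most $n$ moves reach a vertex. A move costs one Gaussian elimination, and the whole algorithm takes $O(mn^3\log 2n)$ operations.
\end{proof}

\section{Radius for integer infeasibility}\label{sec:lower}
Every integer point is at distance at least $\sqrt n/2$ from $(\frac12,\dots,\frac12)$. It is therefore enough to show that the polytope does not reach that far from its center.\footnote{The argument in \cite{CV} is a union bound over lattice points. With one-sided constraints, each lattice point is feasible with probability at least $2^{-m}$, so distant points need separate treatment. Counting vertices avoids this difficulty.} In this section the $a_i$ are independent uniform unit vectors, $1000n\le m\le e^{n/96}$, $L=\log(m/n)$ and $\rho=\sqrt n/2$.

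\begin{lemma}\label{lem:ball}
With probability at least $1-10^{-n}$, every point of $P(n,m,0,R_0)$ has length less than $\rho$.
\end{lemma}

We first estimate the chance that one constraint cuts off a given distant point.

\begin{lemma}\label{lem:cap}
If $\norm z\ge\rho$ and $a$ is a uniform unit vector, then $\prob{a\cdot z>R_0}\ge p:=1.8\,Le^{-L}$.
\end{lemma}
\begin{proof}
By rotation and monotonicity we may take $z=\rho e_1$. Write $a=g/\norm g$ with $g$ standard Gaussian, and put $s=2R_0$, so that $s^2=2L/3\le n/144$. The event $a\cdot z>R_0$ says that $g_1>s\norm g/\sqrt n$. Equivalently $g_1>\sqrt Y$, where
\[
Y=\frac{s^2(g_2^2+\dots+g_n^2)}{n-s^2},\qquad\E Y\le\frac{144}{143}s^2\le0.7L.
\]
The function $y\mapsto\Psi(\sqrt y)$ is decreasing and convex, and $L\ge6.9$. Jensen's inequality and Lemma \ref{lem:mills} give
\[
\prob{a\cdot z>R_0}=\E\,\Psi(\sqrt Y)\ge\Psi(\sqrt{0.7L})\ge0.38\,L^{-1/2}e^{-0.35L}.
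\]
This is at least $p$, because $0.38\,L^{-3/2}e^{0.65L}$ exceeds $1.8$ at $L=6.9$ and increases from there on.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:ball}]
Suppose that $P=P(n,m,0,R_0)$ has a point of length at least $\rho$. Since $P$ is convex and contains $0$, it has a point of length exactly $\rho$. That point lies in the bounded polytope $P\cap[-\rho,\rho]^n$, which therefore has a vertex of length at least $\rho$. This vertex is the unique solution of some $n$ of the $m+2n$ defining inequalities, taken as equations.

Fix such a set of $n$ inequalities, and condition on the $a_i$ that occur in it. This determines whether the equations have a unique solution $z$, and if so it determines $z$. At least $m-n$ of the $a_i$ remain unexposed. If $\norm z\ge\rho$, each of them independently cuts off $z$ with probability at least $p$, by Lemma \ref{lem:cap}. Since $p(m-n)\ge\frac32Ln$, the probability that such a vertex exists is at most
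\[
\binom{m+2n}{n}(1-p)^{m-n}\le\left(\frac{3m}{n}\right)^n\left(\frac nm\right)^{3n/2}=\left(3\sqrt{\frac nm}\right)^n\le10^{-n}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{thm:main}}
\begin{proof}
\begin{enumerate}
\item The unit normals $a_i$ are independent, and they are subgaussian by Lemma \ref{lem:sphere}. By Theorem \ref{thm:round}, with probability at least $1-2/m^3$, Vertex-Round returns for every $x_0$ an integer point $x$ with $|a_i\cdot(x-x_0)|\le R_1$ for all $i$. This point lies in $P(n,m,x_0,R)$ for every $R\ge R_1$.
\item Let $x_0=(\frac12,\dots,\frac12)$ and $R\le R_0$. If $x$ is an integer point of $P(n,m,x_0,R)$, then $x-x_0$ lies in $P(n,m,0,R_0)$ and has length at least $\sqrt n/2$. By Lemma \ref{lem:ball}, such a point exists with probability at most $10^{-n}$.\qedhere
\end{enumerate}
\end{proof}

\section{Open Questions}
We have not optimized the constant $20$. Chandrasekaran and Vempala asked whether feasibility for all centers has a sharp threshold in $R$, and our bounds do not settle this. When $m$ is proportional to $n$, it would be interesting to know how much an arbitrary vertex loses against the vertices chosen by random objectives in \cite{LSZ,ZL}.

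Property $(*)$ is all that the algorithm needs. Which structured families of integer programs satisfy it, perhaps with larger values of $t_k$?

\begin{thebibliography}{99}
\small
\bibitem{AVZ} P. Abdalla, R. Vershynin and G. Zou. Feasibility correction in linear programs. arXiv:2609.36192, 2026.
\bibitem{AS} E. Akbas and S. Sra. Tighter bounds on Koml\'os discrepancy: existence and algorithmic results. arXiv:2609.27172, 2026.
\bibitem{AAP} D. J. Altschuler, R. Ascoli and W. Perkins. Satisfiability and freezing in random integer programs. arXiv:2610.14085, 2026.
\bibitem{BLV} N. Bansal, A. Laddha and S. Vempala. A unified approach to discrepancy minimization. arXiv:2205.01023, 2022.
\bibitem{BDDW} R. Baraniuk, M. Davenport, R. DeVore and M. Wakin. A simple proof of the restricted isometry property for random matrices. \emph{Constr. Approx.} 28, 2008.
\bibitem{Beck} J. Beck. Roth's estimate of the discrepancy of integer sequences is nearly sharp. \emph{Combinatorica} 1, 1981.
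\bibitem{BF} J. Beck and T. Fiala. ``Integer-making'' theorems. \emph{Discrete Appl. Math.} 3, 1981.
\bibitem{CV} K. Chandrasekaran and S. Vempala. Integer feasibility of random polytopes. arXiv:1111.4649.
\bibitem{DFM} M. Dyer, Z. F\"uredi and C. McDiarmid. Volumes spanned by random points in the hypercube. \emph{Random Structures Algorithms} 3, 1992.
\bibitem{ES} R. Eldan and M. Singh. Efficient algorithms for discrepancy minimization in convex sets. \emph{Random Structures Algorithms} 53, 2018.
\bibitem{KL} S. R. Karingula and S. Lovett. An elementary proof of the Koml\'os conjecture. arXiv:2609.20979, 2026.
\bibitem{Karp} R. M. Karp. Reducibility among combinatorial problems. In \emph{Complexity of Computer Computations}, 1972.
\bibitem{LSZ} S. Li, T. Schramm and K. Zhou. Discrepancy algorithms for the binary perceptron. STOC 2025; arXiv:2408.00796.
\bibitem{LM} S. Lovett and R. Meka. Constructive discrepancy minimization by walking on the edges. \emph{SIAM J. Comput.} 44, 2015.
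\bibitem{PV} L. Pesenti and A. Vladu. Discrepancy minimization via regularization. arXiv:2211.05509, 2022.
\bibitem{Pot} A. Potukuchi. A spectral bound on hypergraph discrepancy. ICALP 2020.
\bibitem{Rothvoss} T. Rothvoss. Constructive discrepancy minimization for convex sets. \emph{SIAM J. Comput.} 46, 2017.
\bibitem{Spencer} J. Spencer. Six standard deviations suffice. \emph{Trans. Amer. Math. Soc.} 289, 1985.
\bibitem{ZL} J. Zhang and S. Li. State evolution and universality of iterated linear programs for the binary perceptron. arXiv:2611.04294, 2026.
\end{thebibliography}

\end{document}
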